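\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mbir}{\overline{\mathcal M}_{bir}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{A short proof of the irreducibility of the spaces of\\
rational curves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Testa proved that the rational curves of a given class $\beta$ on a del Pezzo
surface $X$ form an irreducible or empty family, if $X$ has degree at least two,
or if $X$ is general of degree one and $\beta\neq-K_X$. We give a short proof.
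Every component of the family contains a two-component curve whose type depends
only on $\beta$, and curves of that type lie in only one component.
\end{abstract}

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a del Pezzo surface $X$ over an algebraically closed field of characteristic
zero, with canonical class $K$, and a class $\beta\in{\rm Pic}(X)$. Write
$\Mbir(\beta)$ for the closure, in the stack of stable maps
$\Mbar_{0,0}(X,\beta)$, of the maps $\bP^1\to X$ that are birational onto their
image. Multiple covers have to be left out: when $K^2=2$, the double covers of
rational anticanonical curves form an additional component in the class $-2K$.

We reprove the following theorem of Testa (\cite{Te2} Theorems 6.1 and 6.2).
{\it If $K^2\geq2$, then $\Mbir(\beta)$ is irreducible or empty for every
$\beta$. The same holds for a general $X$ with $K^2=1$, except that $\Mbir(-K)$
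consists of twelve reduced points.} Here ``general'' refers to a dense open set
of surfaces that does not depend on $\beta$.

Testa's proof is in \cite{Te1} and \cite{Te2}, and the case $K^2\geq2$ was
published in \cite{Te3}. It breaks a curve into many pieces of small degree and
rearranges them into a standard chain. Beheshti, Lehmann, Riedl and Tanimoto
\cite{BLRT} extended the theorem, for $-K\cdot\beta\geq3$, to all surfaces of
degree one and to most positive characteristics. Their argument specializes from
Testa's theorem, and we know of no other proof of that theorem.

Our proof keeps track only of curves with two components. By blowing up and
blowing down we may assume that $K^2\leq2$ and that $\beta$ is ample. Every
component $M$ of $\Mbir(\beta)$ contains a union of two curves, and a
$(-1)$-curve can be passed from one to the other. A computation with the
arithmetic genus then shows that one of the two may be taken to be anticanonical,
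or a conic in one special case (Section \ref{s:main}). By induction on the
degree, such unions lie in a single component. A few classes of degree at most
four need separate arguments, given in Section \ref{s:small}.

Three things make the proof short. A dimension count (Lemma \ref{regroup}) lets
us pass through degenerate maps without knowing that they are smooth points, so
we compute no obstruction spaces at tangencies or contracted components. The
genus argument (Lemma \ref{genus}) replaces the tables of divisor classes and
their orbits under the Weyl group. Finally, the class $-2K$ in degree one reduces
to a linear congruence between binary forms (Lemma \ref{twoK}).

Several ideas are borrowed. From \cite{Te2} we take the breaking of curves
through general points, the sliding of a node onto a $(-1)$-curve, the
decomposition of nef classes, and the pair of tangent lines in Lemma
\ref{quartic}. Lemma \ref{smooth} is standard deformation theory, as in
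\cite{GHS}. Lemma \ref{fibres} follows from work of Lehmann and Tanimoto on
covers of del Pezzo surfaces (\cite{LT1}, \cite{LT2}), and its use for gluing
follows \cite{HRS} and \cite{LT2}. Lemma \ref{twoK} uses the classical incidence
argument for double transitivity, as in \cite{Ha}. All these statements are
proved below. Apart from general theory, we assume only the textbook facts
listed in Section \ref{s:facts}.

\tableofcontents

\section{Rational Curves and Unramified Maps}

\subsection{Notation and Standard Facts}\label{s:facts}

The {\it degree} of a class $\beta$ is $d(\beta)=-K\cdot\beta$. Its arithmetic
genus is $p_a(\beta)=1+\frac12\beta\cdot(\beta+K)$, so that
\begin{equation}\label{pa}
p_a(\beta_1+\beta_2)=p_a(\beta_1)+p_a(\beta_2)+\beta_1\cdot\beta_2-1 .
\end{equation}
A {\it line} is a $(-1)$-curve, and a {\it conic} is a nef class $Q$ with $Q^2=0$
and $d(Q)=2$. For the following facts see \cite{Do} Chapter 8 or \cite{Ko}
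Section III.3.

\begin{itemize}
\item[(D1)] $X$ is simply connected. Contracting a line gives a del Pezzo
surface, and so does blowing up a general point if $K^2\geq3$. If $K^2\geq8$,
then $X$ is $\bP^2$, $\bP^1\times\bP^1$ or the blow-up of $\bP^2$ at a point.
\item[(D2)] If $K^2\leq7$, the lines generate the cone of curves. Hence a nef
class that is not ample is orthogonal to a line, and $\beta$ is ample if and only
if $\beta+K$ is nef. In particular ample classes have $p_a>0$.
\item[(D3)] A conic defines a pencil without base points. Its members are smooth
rational curves or pairs of lines crossing at one point, and pairs occur if
$K^2\leq7$.
\item[(D4)] A curve of degree one is a line or is nef. A nef class of degree one
exists only if $K^2=1$, and then it is $-K$.
\item[(D5)] If $K^2=2$, then $|-K|$ makes $X$ a double cover of $\bP^2$ branched
over a smooth quartic. If $K^2=1$, then $X$ is a surface $y^2=x^3+ax+b$ in
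$\bP(1,1,2,3)$, with $a,b$ binary forms of degrees $4$ and $6$.
\end{itemize}

When $K^2=1$, the members of the pencil $|-K|$ are integral, and any two meet
transversally at the base point $o$ and nowhere else. No line contains $o$, since
a member through a second point of that line would meet it twice. For $K^2=1$ we
assume throughout that $4a^3+27b^2$ has simple roots, as it does for general $X$.
Thus:
\begin{itemize}
\item[(G1)] The singular members of $|-K|$ are twelve nodal curves.
\end{itemize}
The letters $N,N_1,N_2$ always denote curves among these twelve.

A {\it rational curve} is an integral curve $C\subset X$ whose normalization
$\tilde C$ is $\bP^1$. We identify it with the map $\tilde C\to X$. We use one
fact about families of such curves.
\begin{itemize}
\item[(R)] Every component of $\Mbir(\beta)$ has dimension $d(\beta)-1$, and its
general member is an immersion.
\end{itemize}
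Indeed, the dimension is at least $d(\beta)-1$ by \cite{Ko} II.1.2. A component
of positive dimension covers $X$, so its general member is free, hence
unobstructed, and is an immersion (\cite{Ko} II.3.10 and II.3.14.4). A component
of dimension zero has $d(\beta)=1$, and then (D4) and (G1) apply.

\subsection{Unramified Maps}

We write $C_1\vee C_2$ for a map obtained by gluing $C_1$ and $C_2$ at one point,
and $C_1\vee C_2\vee C_3$ for a chain. A stable map is {\it unramified} if it
immerses every component and the two branches at each node have distinct tangent
directions in $X$. This is an open condition. Let $U(\beta)$ be the universal
curve over the locus of unramified maps in $\Mbar_{0,0}(X,\beta)$.

\begin{lem}\label{smooth}
{\rm(a)} An unramified map $f:C\to X$ is a smooth point of
$\Mbar_{0,0}(X,\beta)$, and any set of its nodes can be smoothed while the others
are kept. It lies in exactly one component of $\Mbir(\beta)$.

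{\rm(b)} If $d(\beta)\geq2$, the evaluation map $ev:U(\beta)\to X$ is smooth.
\end{lem}
\begin{proof}
The deformations of $f$ are governed by its normal bundle
$\cN_f=\omega_C\otimes f^*\omega_X^{-1}$, whose fiber at a node is the space of
first order smoothings of that node. The subsheaf of sections vanishing at all
nodes is the sum of the sheaves $\cO_{\bP^1}(d(C_i)-2)$ over the components $C_i$
of $C$, and has no ${\rm H}^1$. So $f$ is unobstructed and its nodes smooth
independently. Smoothing all of them gives an immersion of $\bP^1$, which is
birational onto its image because $\bP^1$ is simply connected. This proves (a),
and shows that $U(\beta)$ is smooth.

At a node of $C$ the differential of $ev$ is surjective, since the two branches
span the tangent space of $X$. At a smooth point $t$ it suffices that
${\rm H}^1(\cN_f(-t))$ vanish, or dually that $f^*\omega_X(t)$ have no sections.
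This line bundle has degree at most zero on every component, and negative degree
on at least one because $d(\beta)\geq2$. As $C$ is connected, it has no sections.
\end{proof}

By (a), an irreducible family of unramified maps meets only one component of
$\Mbir(\beta)$, and is contained in it. By (b) and generic smoothness, the
general member of a component of degree at least two avoids any given finite set
and meets any given curve transversally. We use these two remarks without further
comment.

\begin{lem}\label{fibres}
Let $d(\beta)\geq3$, and let $U$ be the universal curve over the immersions
$\bP^1\to X$ in one component of $\Mbir(\beta)$. The general fiber of
$ev:U\to X$ is irreducible.
\end{lem}
\begin{proof}
Normalize $X$ in the algebraic closure of its function field in that of $U$, and
let $Y$ be the minimal resolution. Then $ev$ factors as
$U\dashrightarrow Y\stackrel{g}{\to}X$, and $g$ contracts no $(-1)$-curve. We
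must show that $g$ has degree one. As $X$ is simply connected, it is enough to
show that the ramification divisor $R\sim K_Y-g^*K$ is zero.

The map $U\dashrightarrow Y$ is defined outside codimension two, hence along a
general curve of the family. Let $D\subset Y$ be the image of that curve. Since
$ev$ is smooth, $D$ is disjoint from $R$. Thus $-K_Y\cdot D=d(\beta)$, and
$D^2\geq d(\beta)-2>0$ by adjunction. By the Hodge Index Theorem, every non-zero
effective divisor supported on $R$ has negative square. If $R\neq0$, some
component $R_1$ of $R$ therefore has $R\cdot R_1<0$ and $R_1^2<0$, and
$$-1\leq K_Y\cdot R_1=R\cdot R_1+K\cdot g_*R_1\leq-1 .$$
Equality on the left makes $R_1$ a $(-1)$-curve, and equality on the right says
that $g$ contracts it. This is a contradiction.
\end{proof}

\subsection{Nef Classes}

Call a class {\it good} if it is nef and contains a rational curve. By (R) and
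(D4), the class of any rational curve other than a line is good.

\begin{lem}\label{good}
Suppose that $K^2\leq2$.

{\rm(a)} If $\beta',\beta''$ are good and $\beta'\cdot\beta''>0$, there is an
unramified map $C'\vee C''$, where $C'$ and $C''$ are rational curves of these
classes, different from each other and from any one given curve. In particular
$\beta'+\beta''$ is good.

{\rm(b)} Every nef class is a sum of good classes, and every ample class is good.
\end{lem}
\begin{proof}
For (a), choose the curves of degree one among the twelve nodal curves, and
choose the others general.

We prove the first claim of (b) on every surface $X'$ obtained from $X$ by
contracting lines, by induction on the Picard number and on the degree of the
class. The class $-K_{X'}$ is good, since a rational anticanonical curve on $X$
maps to one on $X'$. If $X'\neq X$, a good class on $X'$ has degree at least two,
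so it stays good when pulled back to a blow-up. If $K_{X'}^2\geq8$, a nef class
is a sum of rulings and hyperplane classes of $\bP^2$. Otherwise, by (D2), it is
either pulled back from a further contraction or is $-K_{X'}$ plus a nef class.
This proves the claim. An ample class on $X$ is now $-K$ plus a sum of good
classes, and we add these one at a time using (a).
\end{proof}

\section{Splittings}

In this section $\beta$ has degree $d\geq3$, and $M$ is a component of
$\Mbir(\beta)$.

\subsection{Regrouping and Gluing}

\begin{defi}
We say that $M$ {\rm splits as} $(\beta_1,\beta_2)$ if it contains an unramified
map $C_1\vee C_2$, where $C_i$ is a rational curve of class $\beta_i$. We then
call $\beta_1$ and $\beta_2$ {\rm parts} of $M$.
\end{defi}

A transverse intersection persists when $C_1$ and $C_2$ are deformed separately,
and the deformed map stays in $M$. So we may take $C_1$ and $C_2$ to be general
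in their families, and in particular distinct.

\begin{lem}\label{regroup}
Let $f\in M$ have reduced image cycle and at most three non-contracted
components. If a node divides the domain of $f$ into curves of classes $\beta_1$
and $\beta_2$, then $M$ splits as $(\beta_1,\beta_2)$.
\end{lem}
\begin{proof}
In an \'etale neighborhood of $f$ in $M$, the locus where the node persists is
defined by one equation. It therefore has a component $Z$ through $f$ of
dimension at least $d-2$. The maps near $f$ also have reduced image and at most
three non-contracted components. By stability such a map has at most one
contracted component, with exactly three nodes on it, so it is determined by its
image up to finitely many choices.

By (R), the images with three components depend on at most $d-3$ parameters.
Hence the general member of $Z$ is $C_1\vee C_2$, with $C_i$ a rational curve of
class $\beta_i$. Such pairs of curves depend on $d-2$ parameters, so $(C_1,C_2)$
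is general in a component of $\Mbir(\beta_1)\times\Mbir(\beta_2)$. Both curves
are then immersed. They are transverse because one of them has degree at least
two.
\end{proof}

\begin{lem}\label{special}
Suppose that $M$ splits as $(\beta_1,\beta_2)$, by means of $C_1\vee C_2$, and
that $\Mbir(\beta_1)$ is irreducible. Let $C'\vee C''$ be an unramified map whose
two components have classes $\beta'$ and $\beta''$, with
$\beta'+\beta''=\beta_1$. If $C'$, $C''$, $C_2$ are distinct curves, then $M$
splits as $(\beta',\beta''+\beta_2)$ or as $(\beta'',\beta'+\beta_2)$.
\end{lem}
\begin{proof}
The preimage of $M$ under the gluing morphism
\begin{equation}\label{glue}
\Mbar_{0,1}(X,\beta_1)\times_X\tilde C_2\longrightarrow\Mbar_{0,0}(X,\beta)
\end{equation}
is proper, so its image in $\Mbar_{0,0}(X,\beta_1)$ is closed. This image
contains the small deformations of $C_1$, hence all of $\Mbir(\beta_1)$, hence
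$C'\vee C''$. So $M$ contains a map in which $C_2$ is attached to $C'$, to $C''$,
or to a contracted component between them. In each case a node separates $C'$ or
$C''$ from the rest, and Lemma \ref{regroup} applies.
\end{proof}

\begin{lem}\label{unique}
Let $\beta=\beta_1+\beta_2$, where $d(\beta_i)\geq2$ and $\Mbir(\beta_i)$ is
irreducible for $i=1,2$. If one of the $\beta_i$ is a conic or has degree at
least three, then at most one component of $\Mbir(\beta)$ splits as
$(\beta_1,\beta_2)$.
\end{lem}
\begin{proof}
Say this class is $\beta_1$, and let $U_i$ be the universal curve over the
immersions $\bP^1\to X$ of class $\beta_i$. Both maps $U_i\to X$ are smooth. The
first has irreducible general fiber, by (D3) or Lemma \ref{fibres}. Hence
$U_1\times_XU_2\to U_2$ is smooth with irreducible general fiber, and
$U_1\times_XU_2$ is irreducible. An open subset of it parametrizes the unramified
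maps $C_1\vee C_2$.
\end{proof}

\subsection{Curves through General Points}

{\bf Construction.} Let $C$ be a general member of a component of
$\Mbir(\gamma)$, with $n=d(\gamma)\geq2$. Choose general points
$t_1,\ldots,t_{n-2}$ on $\tilde C$, with images $p_1,\ldots,p_{n-2}$ in $X$. The
normal bundle of $C$, twisted down by these points, is $\cO_{\bP^1}$. Hence the
$p_j$ are general points of $X$, and the deformations of $C$ through them form a
smooth {\it one-parameter family}. Its tangent vector at $C$ is a section of the
normal bundle that vanishes only at the $t_j$.

\begin{lem}\label{limits}
Let $n\geq3$. A stable map of class $\gamma$ with reducible domain that passes
through $p_1,\ldots,p_{n-2}$ has reduced image cycle and exactly two components.
Each $p_j$ lies on only one of them.
\end{lem}
\begin{proof}
Let $m_1D_1+\cdots+m_kD_k$ be the image cycle. By (R), the curve $D_i$ contains
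at most $d(D_i)-1$ of the points, so
$$n-2\leq\sum\bigl(d(D_i)-1\bigr)\leq n-k .$$
If $k=1$, then $n-1\leq n/m_1$, so $m_1=1$ and the domain is irreducible. Hence
$k=2$ and equality holds throughout. Stability excludes contracted components.
\end{proof}

\begin{prop}\label{break}
If $X\neq\bP^2$, then $M$ splits. If moreover $d\geq4$, it splits into two parts
of degree at least two.
\end{prop}
\begin{proof}
Complete the one-parameter family of a general member of $M$ to a family of
pointed stable maps $S\to B$ over a smooth projective curve. The map $F:S\to X$
is generically finite and contracts the disjoint sections $\sigma_j$ to the
points $p_j$. By Lemma \ref{limits} no fiber has a contracted component, and by
Lemma \ref{regroup} each reducible fiber gives a splitting of $M$ with the same
classes.

A line bundle on $S$ of degree zero on all components of all fibers comes from
$B$, and so has square zero. Choose a non-zero class $H$ with $H\cdot\beta=0$.
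Since $\beta^2\geq d-2>0$, the Hodge Index Theorem gives $(F^*H)^2<0$. So some
fiber is reducible. If $d\geq4$, then
$(\sigma_1-\sigma_2)^2=\sigma_1^2+\sigma_2^2<0$, so $\sigma_1$ and $\sigma_2$
meet different components of some fiber. Each of these components passes through
a general point, and hence has degree at least two.
\end{proof}

\section{Splitting off an Anticanonical Curve}\label{s:main}

This section contains the inductive step. We assume that $K^2\leq2$, that $\beta$
is ample of degree $d$, and that either $d\geq4$, or $K^2=1$ and $\beta=-3K$. As
before, $M$ is a component of $\Mbir(\beta)$.

\subsection{Passing a Line from One Part to the Other}

\begin{lem}\label{slide}
Suppose that $M$ splits as $(\beta_1,\beta_2)$ with $d(\beta_1)\geq2$, and let
$E$ be a line with $\beta_1\cdot E=0$. Then $M$ splits as
$(\beta_1-E,\beta_2+E)$.
\end{lem}
\begin{proof}
Let $C_1\vee C_2$ give the splitting, with $C_1$ general. Keep $C_2$ fixed and
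move $C_1$ in its one-parameter family. The normal vector of this motion is not
zero at the node, so the node moves along $C_2$. We obtain a complete curve in
the source of (\ref{glue}) that maps into $M$ and onto $\tilde C_2$.

Since $C_2\cdot E=\beta\cdot E>0$, at some point of this curve the node lies over
$E$. The corresponding limit of $C_1$ meets $E$ and has intersection number zero
with it, so it contains $E$. It is therefore $E\vee C'$, where $C'$ is a rational
curve of class $\beta_1-E$. This follows from Lemma \ref{limits} if
$d(\beta_1)\geq3$, and is clear if $d(\beta_1)=2$. As $C'\cdot E=1$, the only
point of $\tilde C'$ over $E$ is the one glued to $E$. So $C_2$ is attached
either to $E$ or to a contracted component between $E$ and $C'$. In both cases a
node separates $C'$ from the rest.

To apply Lemma \ref{regroup} it remains to check that $C'\neq C_2$. If
$d(\beta_1)\geq3$, then $C'$ contains the general point $p_1$, and $C_2$ does
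not. If $d(\beta_1)=2$, the two curves have different degrees unless $d=3$. In
that case $\beta=-3K$, and $C_2\cdot E=3\neq C'\cdot E$.
\end{proof}

\begin{lem}\label{genus}
Some part of $M$ has positive arithmetic genus.
\end{lem}
\begin{proof}
Suppose that all parts have genus zero, so that no part is ample. By Proposition
\ref{break} there is a splitting $(\beta_1,\beta_2)$ with $d(\beta_1)\geq2$. By
(D2) and Lemma \ref{slide} we may lower the degree of $\beta_1$ until it is two.
Then $\beta_1$ is a conic. Let $E+E'$ be a singular member of its pencil.

By Lemma \ref{slide} the class $\beta_2+E$ is a part, so it has genus zero, and
(\ref{pa}) gives $\beta_2\cdot E=1$. Likewise $\beta_2\cdot E'=1$. Hence
$\beta_1\cdot\beta_2=2$ and $p_a(\beta)=1$, that is, $\beta\cdot(\beta+K)=0$.
Since $\beta$ is ample and $\beta+K$ is nef, this forces $\beta=-K$, which has
degree at most two. This is a contradiction.
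\end{proof}

\subsection{The Inductive Step}

In this subsection we also assume that $\Mbir(\gamma)$ is irreducible or empty
whenever $2\leq d(\gamma)<d$.

\begin{prop}\label{standard}
If $\beta+K=mQ$ for a conic $Q$ and an integer $m\geq2$, then $M$ splits as
$(\beta-Q,Q)$. Otherwise $M$ splits as $(-K,\beta+K)$.
\end{prop}
\begin{proof}
Among the splittings $(\beta_1,\beta_2)$ of $M$ with $p_a(\beta_1)>0$, choose one
with $d(\beta_1)$ minimal. The class $\beta_1$ is nef. If it were not ample,
Lemma \ref{slide} would replace it by $\beta_1-E$, which has the same genus. So
$\beta_1$ is ample, and by Lemma \ref{good}
$$\beta_1=-K+\delta_1+\cdots+\delta_k$$
with all $\delta_j$ good. If $k=0$, then $M$ splits as $(-K,\beta+K)$. In this
case $\beta+K$ contains an integral curve, so it is not $mQ$ with $m\geq2$.

Suppose that $k\geq1$, and let $\delta$ be any one of the $\delta_j$. The class
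$\beta'=\beta_1-\delta$ is ample, hence good and of positive genus. By
minimality,
\begin{equation}\label{no}
M\text{ does not split as }(\beta',\delta+\beta_2).
\end{equation}
By Lemmas \ref{good}(a) and \ref{special}, it splits as
$(\delta,\beta'+\beta_2)$. We apply minimality to both of these parts. First,
$\delta\neq-K$, so $d(\delta)\geq2$ and $d(\beta_1)\geq3$. Second,
$p_a(\beta'+\beta_2)>0$ by (\ref{pa}), so $d(\beta_2)\geq d(\delta)\geq2$. By
Lemma \ref{unique}, $M$ is the only component that splits as
$(\beta_1,\beta_2)$.

If $\delta\cdot\beta_2>0$, general curves of classes $\beta'$, $\delta$,
$\beta_2$ form an unramified chain $C'\vee D\vee C_2$. Smoothing one node or the
other, we see that the component containing this chain splits both as
$(\beta_1,\beta_2)$ and as $(\beta',\delta+\beta_2)$. That component is then $M$,
contrary to (\ref{no}).

Hence $\delta\cdot\beta_2=0$. By the Hodge Index Theorem the nef classes $\delta$
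and $\beta_2$ are proportional and have square zero. Both contain integral
curves, so by adjunction they are the same conic $Q$. This holds for every
$\delta_j$. Therefore $\beta+K=(k+1)Q$, and our splitting is $(\beta-Q,Q)$.
\end{proof}

If $K^2=1$, then $-K$ has degree one and Lemma \ref{unique} does not apply to the
splitting $(-K,\beta+K)$. The next lemma takes its place.

\begin{lem}\label{five}
If $K^2=1$ and $d\geq5$, at most one component of $\Mbir(\beta)$ splits as
$(-K,\beta+K)$.
\end{lem}
\begin{proof}
We may assume that $\Mbir(\beta+K)$ is not empty. By Proposition \ref{break} it
contains an unramified map $C_1\vee C_2$, where the $C_i$ are general curves of
classes $\gamma_i$ of degree at least two. Let $M_0$ be the component of
$\Mbir(\beta)$ that contains an unramified chain $C_1\vee N\vee C_2$. It splits
both as $(\gamma_1,\gamma_2-K)$ and as $(\gamma_2,\gamma_1-K)$. By Lemma
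\ref{unique}, no other component splits in either of these ways. By Lemma
\ref{special}, every component that splits as $(\beta+K,-K)$ does split in one of
these ways, and so equals $M_0$.
\end{proof}

\section{Classes of Small Degree}\label{s:small}

Here we treat the cases that Lemmas \ref{unique} and \ref{five} leave open. We
use the following remark several times.
\begin{itemize}
\item[$(*)$] Let $W\to V$ be a finite morphism, with $V$ smooth and irreducible
and $W$ smooth of pure dimension $\dim V$. The components of $W$ are disjoint,
and each is flat and surjective over $V$. In particular, $W$ is irreducible if
some fiber is supported at a single point.
\end{itemize}

\subsection{Anticanonical Curves in Degree Two}

\begin{lem}\label{quartic}
Let $K^2=2$, and let $\pi:X\to\bP^2$ be the anticanonical double cover.

{\rm(a)} $\Mbir(-K)$ is irreducible.

{\rm(b)} For all but finitely many rational curves $A\in|-K|$, some nodal
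rational curve $A'\in|-K|$ meets $A$ at a single point. This point is smooth on
both curves and lies on the ramification curve of $\pi$.

{\rm(c)} At most one component of $\Mbir(-2K)$ splits as $(-K,-K)$.
\end{lem}
\begin{proof}
The rational curves in $|-K|$ are preimages of tangent lines to the branch
quartic $\Gamma$. They are parametrized by an open subset of the dual curve,
which proves (a).

Let $A=\pi^{-1}(L)$ for a general tangent line $L$. Then $L$ meets $\Gamma$
transversally at a point $s$ that lies on no flex line. Projection from $s$ has
degree three on $\Gamma$ and total ramification ten, so it has at least five
branch points. Hence some tangent line $L'$ through $s$ is different from $L$ and
from the tangent at $s$. It is transverse to $\Gamma$ at $s$ and is not a flex
line, so $A'=\pi^{-1}(L')$ is integral with one node. It meets $A$ only at
$\pi^{-1}(s)$. This proves (b).

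For (c), let $V$ be the irreducible space of pairs of distinct nodal rational
curves in $|-K|$. Let $W$ be its preimage in $U(-K)\times_XU(-K)$, which is a
smooth surface by Lemma \ref{smooth}(b). By (b) and $(*)$, $W$ is irreducible.
Every component that splits as $(-K,-K)$ contains an unramified map parametrized
by $W$.
\end{proof}

\subsection{The Class $-2K$ in Degree One}

\begin{lem}\label{twoK}
A general $X$ with $K^2=1$ satisfies:
\begin{itemize}
\item[{\rm(G2)}] $\Mbir(-2K)$ is irreducible.
\end{itemize}
\end{lem}
\begin{proof}
Let $T$ be the space of pairs $(a,b)$ as in (D5) that satisfy (G1). An integral
member of $|-2K|$ has equation $x=q$, for a binary quadratic form $q$. This curve
$C_q$ is a rational curve exactly when
$$q^3+aq+b=u^2v ,$$
where $u\neq0$ and $v$ are quadratic forms and $v$ has distinct roots. Let $V$ be
the variety of such triples $(a,b,q)$. It suffices to prove that $V\times_TV$ is
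irreducible, since this forces the generic fiber of $V\to T$ to be geometrically
irreducible.

Consider two rational curves $C_q$ and $C_{q+w}$ on the same surface, with forms
$(u,v)$ and $(u',v')$. A general second curve, in any component, avoids the
points of $C_q$ where $u=0$. So the pairs with $w$ coprime to $u$ are dense in
$V\times_TV$. Subtracting the two equations gives
$$u'^2v'-u^2v=w\,(a+3q^2+3qw+w^2).$$
Hence the forms $q,w,u,u',v',v$ determine $a$ and $b$. Apart from open
conditions, they are subject only to the congruence
$$u^2v\equiv u'^2v'\pmod w .$$
Since $u$ is invertible modulo $w$, the solutions $v$ form an affine line for
each choice of $q,w,u,u',v'$. So these six-tuples form an irreducible variety,
and it dominates $V\times_TV$.
\end{proof}

\subsection{The Classes $-3K$ and $-2K+\alpha$ in Degree One}\label{s:last}

In this subsection $K^2=1$, and $\alpha$ is a nef class of degree two. If
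$\alpha$ is ample, then $\alpha=-2K$ by (D2) and (D4). Otherwise $\alpha$ comes
from a surface of degree two, and by the Hodge Index Theorem it is a conic or
$-K+E$ for a line $E$.

Say that an unramified map $C\to X$ of class $\alpha$ {\it touches} $N$ if
$C\times_X\tilde N$ is supported at one point. A general $X$ satisfies:
\begin{itemize}
\item[(G3)] For every $N$ and every line $E$, some immersed rational curve of
class $-K+E$ touches $N$.
\end{itemize}
Indeed, the pairs $(X,E)$ arise by blowing up a surface $X'$ of degree two at a
point $p$. They form an irreducible family, finite over the family of all $X$. So
it suffices to check the condition when $p$ is general in $X'$. The image of $N$
in $X'$ is an anticanonical curve $A$ through $p$, hence is not one of the
exceptions in Lemma \ref{quartic}(b). The curve $A'$ misses $p$ and lifts to the
required curve.

We now assume (G1), (G2) and (G3). Let $\gamma$ be a class of degree at least two
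with $\Mbir(\gamma)$ irreducible. Let $V$ be the space of unramified maps of
class $\gamma$ whose image does not contain $N$, and let $W(N,\gamma)$ be its
preimage in $U(\gamma)\times_X\tilde N$. The morphism $W(N,\gamma)\to V$ is
finite, with fibers $C\times_X\tilde N$. By Lemma \ref{smooth}(b), remark $(*)$
applies to it.

\begin{lem}\label{double}
The space $\Mbir(\alpha)$ is irreducible. For every $N$, some unramified map
$C_0$ of class $\alpha$ touches $N$, and $W(N,\alpha)$ is irreducible.
\end{lem}
\begin{proof}
The first claim follows from (D3), Lemma \ref{quartic}(a) or (G2). If $\alpha$ is
a conic, its pencil induces a double cover $\tilde N\to\bP^1$, and we let $C_0$
be the member over a branch point. If $\alpha=-K+E$, we use (G3). If
$\alpha=-2K$, we take $C_0=N_1\vee N_2$ glued at $o$, with $N,N_1,N_2$ distinct.
The last claim now follows from $(*)$.
\end{proof}

Below, $N_i\vee N_i$ denotes two copies of $\tilde N_i$ glued over the node of
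$N_i$, using a different branch on each copy. This map is unramified.

\begin{lem}\label{triple}
If $\Mbir(-K+\alpha)$ is irreducible, then so is $W(N,-K+\alpha)$.
\end{lem}
\begin{proof}
We first find a curve $N_1\neq N$ and two unramified maps
$$f_0=N_1\vee C_0,\qquad f_1=N_1\vee C_1 .$$
Here $C_0$ and $C_1$ have class $\alpha$ and do not contain $N$, the map $C_0$
touches $N$, and $C_1$ is attached to $N_1$ at $o$.

If $\alpha=-2K$, take the chains $f_0=N_1\vee N_1\vee N_2$ and
$f_1=N_1\vee N_2\vee N_2$. Otherwise take $C_0$ as in Lemma \ref{double}. Let
$C_1$ be the member of $|\alpha|$ through $o$ if $\alpha$ is a conic, and let it
be $N_2\vee E$ with $N_2\neq N$ if $\alpha=-K+E$. As $o$ lies on no line, $C_1$
is smooth at $o$, and only one member of $|-K|$ is tangent to it there. All but
at most two members of $|-K|$ meet $C_0$ transversally at a smooth point of its
domain. This is clear if $C_0$ is a pair of lines; otherwise it holds because a
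pencil of degree two on $\bP^1$ has at most two non-reduced members. So a
suitable $N_1$ exists among the twelve curves.

Let $G\subset U(\alpha)\times_X\tilde N_1$ be the open set of unramified maps
$N_1\vee C$ whose image does not contain $N$. By Lemma \ref{smooth}(a), those
with $C$ irreducible are dense in $G$. They form an open subset of
$W(N_1,\alpha)$, so $G$ is irreducible. Marking the point $o$ on the component
$N_1$ defines a morphism $\sigma:G\to W(N,-K+\alpha)$, whose image lies in one
component $W'$.

The point $\sigma(f_1)$ is a node of the domain of $f_1$, hence a multiple point
of its fiber. So $W'$ has degree at least two over $V$. The fiber over $f_0$ is
supported at $\sigma(f_0)$ and at the point where $C_0$ touches $N$. If these are
different, then $\sigma(f_0)$ is a simple point of the fiber, so $W'$ contains
the other point as well. Thus $W'$ contains a whole fiber, and by $(*)$ it is the
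only component.
\end{proof}

\begin{prop}\label{low}
Let $\beta$ be $-3K$ or $-2K+\alpha$, and suppose that $\Mbir(\beta+K)$ is
irreducible. At most one component of $\Mbir(\beta)$ splits as $(-K,\beta+K)$.
\end{prop}
\begin{proof}
For fixed $N$, the unramified maps $N\vee C$, with $C$ a rational curve of class
$\beta+K$, form an open subset of $W(N,\beta+K)$. By Lemma \ref{double} or Lemma
\ref{triple} they lie in a single component $M_N$. Given $N_1\neq N$, consider
the unramified chain $N\vee N_1\vee N_1$ if $\beta=-3K$, and the unramified chain
$N\vee D\vee N_1$, with $D$ general of class $\alpha$, otherwise. Smoothing one
node or the other shows that this chain lies in both $M_N$ and $M_{N_1}$. Hence
$M_N=M_{N_1}$.
\end{proof}

\section{Conclusion}

We now assemble the proof. If $d(\beta)\geq2$ and $\Mbir(\beta)$ is not empty,
then $\beta$ is nef. If moreover $\beta\cdot E=0$ for a line $E$, the rational
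curves of class $\beta$ are disjoint from $E$. They then form an open subset of
the corresponding family on the surface obtained by contracting $E$.

\begin{thm}\label{two}
If $X$ is a del Pezzo surface with $K^2\geq2$, then $\Mbir(\beta)$ is irreducible
or empty for every class $\beta$.
\end{thm}
\begin{proof}
We use induction on $d=d(\beta)$, for all such surfaces at once. A curve of
degree one is a line, and is the only curve in its class. So let $d\geq2$.

{\bf Case 1: $K^2\geq3$.} Blow up a general point $p$, with exceptional curve
$E$. Every component of $\Mbir(\beta)$ contains an immersion that passes exactly
once through $p$, and its strict transform is an immersion of class $\beta-E$.
This class has degree $d-1$, so its immersions form an irreducible family by
induction. Their images in $X$ form an irreducible family of immersions that
meets every component of $\Mbir(\beta)$. So there is at most one component.

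{\bf Case 2: $K^2=2$.} If $\beta$ is not ample, contract a line and use Case 1.
If $\beta=-K$, use Lemma \ref{quartic}(a). Otherwise $\beta+K$ is nef and
non-zero, so $d\geq4$ by (D4). By Proposition \ref{standard}, all components of
$\Mbir(\beta)$ split in one and the same way, into parts of degree at least two.
Lemma \ref{unique} concludes the proof, unless both parts have degree two and
neither is a conic. In that case both are $-K$ by the Hodge Index Theorem, and
Lemma \ref{quartic}(c) applies.
\end{proof}

\begin{thm}\label{one}
If $X$ is a general del Pezzo surface with $K^2=1$, then $\Mbir(\beta)$ is
irreducible or empty for every class $\beta\neq-K$, and $\Mbir(-K)$ consists of
twelve reduced points.
\end{thm}
\begin{proof}
Besides (G1), (G2) and (G3) we require:
\begin{itemize}
\item[(G4)] $\Mbir(\beta)$ is irreducible whenever $\beta$ is ample of degree
three or four and $\beta\cdot E=1$ for some line $E$.
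\end{itemize}
This concerns finitely many classes. As in Section \ref{s:last}, we may check it
when $E$ is the exceptional curve over a general point $p$ of a surface $X'$ of
degree two. The class $\beta+E$ is pulled back from a class $\beta'$ on $X'$. The
immersions of class $\beta$ are the strict transforms of the immersions of class
$\beta'$ that pass exactly once through $p$. These form an open subset of the
fiber of $ev$ over $p$, which is irreducible by Theorem \ref{two} and Lemma
\ref{fibres}. So (G4) holds for general $X$.

The claim about $-K$ follows from (G1) and Lemma \ref{smooth}(a), and the other
curves of degree one are lines. For $d=d(\beta)\geq2$ we use induction on $d$. If
$\beta$ is not ample, contract a line and use Theorem \ref{two}. Suppose that
$\beta$ is ample. If $d=2$, then $\beta=-2K$ and (G2) applies. If $d$ is three or
four and (G4) does not apply, then $\beta+2K$ is nef by (D2). Hence $\beta$ is
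$-3K$ or $-2K+\alpha$, with $\alpha$ nef of degree two.

We are left with these classes and those of degree $d\geq5$, and Proposition
\ref{standard} applies to all of them. If every component splits as
$(\beta-Q,Q)$, we conclude by Lemma \ref{unique}. Otherwise every component
splits as $(-K,\beta+K)$. We then conclude by Proposition \ref{low} if $d\leq4$,
and by Lemma \ref{five} if $d\geq5$.
\end{proof}

\noindent
{\it Remark.} Testa observes that his argument needs only (G1) and (G2), so the
dense open set of surfaces used here may be smaller than his. By the
specialization argument of \cite{BLRT}, the theorem for general $X$ implies it
for every $X$ of degree one when $d(\beta)\geq3$.

\medskip
The closure in $|\beta|$ of the set of rational curves is the Severi variety
$V_{0,\beta}$. It is the image of $\Mbir(\beta)$, so we also recover the
following statement.

\begin{cor}
Let $X$ be a del Pezzo surface, general if $K^2=1$. Then $V_{0,\beta}$ is
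irreducible or empty, unless $K^2=1$ and $\beta=-K$. \hspace*{\fill}$\Box$
\end{cor}

\end{document}
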